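\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\sU}{\mathfrak U}
\newcommand{\sZ}{\mathfrak Z}
\newcommand{\bun}{{\rm Bun}}
\newcommand{\red}{^{\rm red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Range of Purity for Moduli of Stable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for Hodge and Betti numbers of the moduli space of
stable bundles of non-coprime rank $r$ and degree $d$ on a curve of genus $g$.
It holds in up to twice as many degrees as codimension estimates allow, and in
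these degrees the cohomology is pure and tautological. We also construct impure
classes for every non-coprime $(r,d)$. For $d=0$ the first impure degree is
within $8g+6$ of $4(r-1)(g-1)$. For $\gcd(r,d)=2$ it is within $rg/2$ of
$r^2(g-1)$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ and all cohomology has rational coefficients. The group
$H^i$ of a smooth variety or stack is called \emph{pure} if it has weight $i$.

Let $X$ be a smooth connected projective curve of genus $g\ge2$, with Jacobian
$J$. Write $\bun^{ss}_{r,d}\supset\bun^s_{r,d}$ for the stacks of semistable and
stable bundles of rank $r$ and degree $d$. Their moduli spaces are
$M\supset M^s$, and $N\supset N^s$ are the subspaces where the determinant is
fixed. We assume that $n=\gcd(r,d)$ is at least $2$ and put
\[
 m=r/n,\qquad e=d/n,\qquad h=m^2(g-1),\qquad c=(n-1)h .
\]
The strictly semistable locus has codimension $c$ in the stack. One has
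$c\ge(r-1)(g-1)$, with equality when $r$ divides $d$. Let $\tau$ be the least
$i$ such that $H^i(M^s)$ is not pure.

Our main result, Theorem \ref{T:main}, is a closed formula for the Hodge numbers
of $H^i(M^s)$ when $i<\tau_0$, where
\[
 \tau_0=\begin{cases}
 4c-gm+1 & n=2,\\
 3c-3 & n=3,5,\\
 8h-2 & n=4,\\
 \max\{3c-3,\ 4c-4h-2g(m+1)-10\} & n\ge6,
 \end{cases}
\]
together with the bounds
\[
 \tau_0\le\tau\le\tau_1,\qquad
 \tau_1=\begin{cases}4c-g+1& n=2,\\ 4c-g-1& n\ge3.\end{cases}
\]
For instance, in degree zero and rank at least three,
\[
 4(r-1)(g-1)-8g-6\ \le\ \tau\ \le\ 4(r-1)(g-1)-g-1 .
\]
The range $i<\tau_0$ is asymptotically the full range of purity as $n\to\infty$,
and also as $r\to\infty$ with $n=2$. We do not determine $\tau$ exactly, except
in rank two.

In the coprime case the Betti and Hodge numbers are known in all degrees
\cite{HN,AB,EK}. Without coprimality, Arapura and Sastry \cite{AS} obtained
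purity and the Hodge numbers in low degrees, and Dhillon \cite{Dh} extended this
to $i<2(r-1)(g-1)$. See also \cite{DU}. Comparing $\bun^s$ with $\bun^{ss}$,
whose cohomology is known \cite{AB,EK,LS}, gives the range $i\le 2c-2$. A
codimension estimate can give no more than this. Our $\tau_0$ is at least $2c$
unless $(r,g)=(3,2)$, where it is $2c-1$. The virtual Poincar\'e and Hodge
polynomials of $M^s$ were studied by Mozgovoy \cite{Mo} and
Gonz\'alez-Mart\'\i nez \cite{Gon}. These are alternating sums, and they give
Betti numbers only once the weights are known. The intersection cohomology of $M$
is computed in \cite{Ki,MR}, but general theory identifies it with $H^i(M^s)$
only for $i\le2c-2$.

To pass the degree $2c$ one must show that the Gysin map from the strictly
semistable locus is injective. This reduction is made in \S2. We detect a class
on that locus by pairing it with a tautological class. Hodge theory says what the
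leading term of this test class should be along the split bundles. Producing the
leading term in low enough degree is a problem of Hermite interpolation. It is
solved for $n\ge3$ in \S3 and applied in \S4. The case $n=2$ is treated in \S5 by
means of unitary representations. There we use the exact sequence of the
reducible locus, as Cappell, Lee and Miller \cite{CLM} did for $SU(2)$. We make
no claim of novelty in rank two.

The upper bound is proved in \S6. We bend reducible representations along $g$
disjoint curves, in the manner of Goldman's twist flows \cite{Go}. This imposes a
divisibility condition on the classes that extend off the reducible locus, and a
class violating it gives impure cohomology. The results are collected in \S7.

\section{The Tautological Classes and the Gysin Sequence}

We begin with what is known about the semistable stack. Put
\[
 \Pi_r=\frac{\prod_{k=1}^r(1+x^ky^{k-1})^g(1+x^{k-1}y^k)^g}
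 {(1-x^ry^r)\prod_{k=1}^{r-1}(1-x^ky^k)^2},
\]
and let $\langle t\rangle\in(0,1]$ be congruent to $t$ modulo $1$.

\begin{theorem}\label{T:AB}
The cohomology of $\bun^{ss}_{r,d}$ is generated by the K\"unneth components of
the Chern classes of the universal bundle, and so is pure. The same holds for the
stack with fixed determinant. The Hodge--Poincar\'e series of $\bun^{ss}_{r,d}$
is
\[
 S_{r,d}=\sum_{r_1+\dots+r_l=r}(-1)^{l-1}(xy)^{(g-1)\sum_{i<j}r_ir_j}
 \prod_{i=1}^l\Pi_{r_i}
 \prod_{i=1}^{l-1}
 \frac{(xy)^{(r_i+r_{i+1})\langle(r_1+\dots+r_i)d/r\rangle}}
 {1-(xy)^{r_i+r_{i+1}}}.
\]
\end{theorem}

\begin{proof}
Generation is due to Atiyah and Bott \cite{AB}. The formula is Zagier's solution
\cite{Za} of the recursion in \cite{EK}; see \cite[Theorem 1]{LS}.
\end{proof}

Fix a point $o\in X$ and a symplectic basis $(\gamma_\alpha)$ of $H^1(X)$. For a
family $\E$ of bundles of rank $r$ and degree $d$, put $\nu=c_1(\E|_o)/r$ and
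write
\[
 {\rm ch}(\E)\exp\bigl(-\nu-\tfrac dr[o]\bigr)=\sum_k\frac{p_k}{k!},\qquad
 p_k=a_k+\sum_\alpha b_k^\alpha\gamma_\alpha+f_k[o].
\]
The classes $a_k$, $b_k^\alpha$, $f_k$ have degrees $2k$, $2k-1$, $2k-2$. We
usually omit the index $\alpha$. We have $p_0=r$ and $a_1=f_1=0$, and $b_1=0$
when the determinant is fixed. These classes depend only on $\PP(\E)$ and the
determinant map, so they are defined on coarse moduli spaces of simple bundles.
Polynomials in them are called \emph{tautological}.

\begin{lemma}\label{L:pure}
The group $H^i(M^s)$ is pure if and only if it is tautological, and likewise for
$N^s$. If $H^i(N^s)$ is pure for all $i<i_0$, then so is $H^i(M^s)$.
\end{lemma}

\begin{proof}
Restriction from a smooth variety to an open subset is surjective on $W_iH^i$
\cite[3.2.17]{De}. By finite dimensional approximation this holds for smooth
quotient stacks. The first claim now follows from Theorem \ref{T:AB} and the
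isomorphism $H^*(\bun^s)=H^*(M^s)[\nu]$ of \cite[\S5]{Dh}. With fixed determinant
the stable stack is a $\mu_r$-gerbe over $N^s$ and has the same cohomology. The
second claim follows from the finite \'etale cover $J\times N^s\to M^s$.
\end{proof}

Suppose that $\E$ is an extension, in either order, of families $\E'$ and $\E''$
of slope $d/r$ and ranks $m$ and $r-m$. Mark their classes with primes and put
$z=(\nu'-\nu'')/n$. Then $\nu'-\nu=(n-1)z$ and $\nu''-\nu=-z$. Additivity of the
Chern character gives, for every polynomial $P=\sum P_kT^k$,
\begin{equation}\label{E:res}
 \sum_kP_k\,p_k=\sum_k\frac1{k!}
 \Bigl(P^{(k)}\bigl((n-1)z\bigr)\,p_k'+P^{(k)}(-z)\,p_k''\Bigr).
\end{equation}

Let $\sU\subset\bun^{ss}$ be the open substack of simple bundles that are stable
or have exactly two Jordan--H\"older factors, of ranks $m$ and $r-m$. Put
$\sZ=\sU\setminus\bun^s$ and
\[
 c_2=\begin{cases}2h&n=2,\\3h&n=3,\\2(n-2)h&n\ge4,\end{cases}
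 \qquad
 \varepsilon=\begin{cases}1&n=2,\\2&n\ge3.\end{cases}
\]
Note that $\tau_0\le2c_2-1$, and that $\tau_0\le 2c_2-2$ when $n\ge3$.

\begin{proposition}\label{P:gysin}
(i) The complement of $\sU$ has codimension at least $c_2$. The substack $\sZ$ is
smooth of codimension $c$ and has $\varepsilon$ components.

\noindent
(ii) Suppose $H^i(M^s)$ is pure for all $i<i_0$, where $i_0\le2c_2-1$. Then in
total degrees less than $i_0$ the Hodge--Poincar\'e polynomial of $M^s$ agrees
with
\[
 (1-xy)\bigl(S_{r,d}-\varepsilon(xy)^cS_{m,e}S_{r-m,d-e}\bigr).
\]
\end{proposition}

\begin{proof}
Consider filtered bundles whose graded pieces are semistable of slope $d/r$ and
ranks $n_1m,\dots,n_lm$. They form a vector bundle stack over the product of the
semistable stacks of the pieces. It is proper over $\bun^{ss}$, and by
Riemann--Roch its dimension is smaller by $h\sum_{i<j}n_in_j$. Direct sums of
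stable bundles of ranks $m$ and $r-m$ have codimension $2c$. When $n=2$,
self-extensions have codimension $2h+1$. This gives the bound $c_2$.

A bundle in $\sZ$ is a nonsplit extension of two non-isomorphic stable bundles.
Its subbundle of slope $d/r$ is unique and has no nonzero map to the quotient. So
$\sZ$ is an open substack of $\varepsilon$ vector bundle stacks over
$\bun^{ss}_{m,e}\times\bun^{ss}_{r-m,d-e}$. This proves (i). The same counts show
that the complement of $\sZ$ in these stacks has codimension at least $c_2-c$.

For $i<i_0$, Lemma \ref{L:pure} shows that the Gysin sequence breaks into
\[
 0\to H^{i-2c}(\sZ)(-c)\to H^i(\sU)\to H^i(\bun^s)\to0 .
\]
Removing a closed substack of codimension $k$ from a smooth stack does not change
the cohomology in degrees at most $2k-2$. This identifies the first two terms and
proves (ii).
\end{proof}

Let $F\subset M_{m,e}\times M^s_{r-m,d-e}$ consist of the pairs $(E',E'')$ with
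$E'\oplus E''\in N$. It is smooth and connected, and $\dim F=\dim N-2c+1$.

\begin{lemma}\label{L:F}
The group $H^j(F)$ is spanned by polynomials in the primed and doubly primed
classes if $n=2$, or if $n\ge3$ and $j\le2(n-2)h-2$.
\end{lemma}

\begin{proof}
The map $(E',E'',L)\mapsto(E'\otimes L^{r-m},E''\otimes L^{-m})$ is a finite
\'etale cover
\[
 N_{m,e}\times N^s_{r-m,d-e}\times J\to F,
\]
so it is injective on cohomology. The pullbacks of the $b_1'$ generate $H^*(J)$.
The pullbacks of $\sum p_k'/k!$ and $\sum p_k''/k!$ are the corresponding series
of the first two factors, times exponentials of multiples of $p_1'$. So the
pullbacks generate the tautological classes of all three factors. These span in
the stated range, by Theorem \ref{T:AB} and the codimension of the strictly
semistable locus in rank $r-m$.
\end{proof}

\section{Interpolation by Tautological Classes}

In this section $n\ge3$. Let $\A$ be the free graded commutative algebra on
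\[
 a_k',\ a_k'',\ f_k',\ f_k'',\ b_k''\quad(k\ge2),\qquad b_k'\quad(1\le k\le m).
\]
Put $b_1''=-b_1'$. For $k>m$, Newton's identities express $p_k'$ as a polynomial
in $p_1',\dots,p_m'$ with no linear term. We use this to define $b_k'$ for $k>m$.
It is a combination of $b_1',\dots,b_m'$ whose coefficients are polynomials in
the $a_l'$ with no constant term. Now \eqref{E:res} defines elements
$a_k,b_k,f_k$ of $\A[z]$. Let $I$ be the subalgebra they generate.

We only consider homogeneous elements of $\A[z]$, so we set $z=1$ in the notation
and record the degree separately. The words constant, linear and decomposable
refer to the generators of $\A$. The constant term of $a_k$ is
\[
 \kappa_k=m\bigl((n-1)^k+(-1)^k(n-1)\bigr),
\]
which is nonzero for $k=2,3$. Put
\[
 t_2=a_2/\kappa_2,\qquad t_3=a_3/\kappa_3,\qquad
 t_{2i}=t_2^i,\qquad t_{2i+3}=t_2^it_3 .
\]
For each $k\ne1$ we obtain $t_k\in I$ of degree $2k$ and constant term $1$. There
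is no $t_1$. For this reason we work with the space $\cP_q$ of polynomials of
degree at most $q$ that have no $T^{q-1}$ term.

\begin{lemma}\label{L:hermite}
Suppose that $u+v<q$, or that $u+v=q$ and $(n-1)u\ne v$. Then there is an element
of $\cP_q$ whose first $u$ Taylor coefficients at $n-1$ and first $v$ Taylor
coefficients at $-1$ take any given values.
\end{lemma}

\begin{proof}
In the first case $\cP_q$ contains all polynomials of degree less than $u+v$. In
the second, $\dim\cP_q=u+v$. A solution of the homogeneous problem is a multiple
of $(T-n+1)^u(T+1)^v$. The coefficient of $T^{q-1}$ in this polynomial is
$v-(n-1)u\ne0$, so the solution is zero.
\end{proof}

We use two \emph{weights} $\lambda$ on the generators, extended additively to
monomials. Weight (A) is $\lambda=3\deg$. Weight (B) is used only for $n\ge6$,
and is given by
\begin{gather*}
 \lambda(a_k')=4k+4,\qquad\lambda(a_k'')=4k,\qquad
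 \lambda(f_k')=4k,\qquad\lambda(f_k'')=4k-4,\\
 \lambda(b_k')=\begin{cases}3&k=1,\\4k+3&k\ge2,\end{cases}\qquad
 \lambda(b_k'')=\begin{cases}4k-1&k\le m+2,\\4k-5&k\ge m+3.\end{cases}
\end{gather*}
In both cases $\lambda\equiv\deg$ modulo $2$.

\begin{proposition}\label{P:lift}
Fix one of the two weights. For every monomial $x\in\A$ there is $\phi_x\in I$ of
degree $\lambda(x)$ such that $\phi_x-x$ is a combination of monomials of weight
greater than $\lambda(x)$.
\end{proposition}

\begin{proof}
By taking products we may assume that $x$ is a generator. Say that a monomial has
type $a$ if it is a product of generators with letter $a$. It has type $b$ or $f$
if it is such a product times one generator with that letter. We construct
$\phi_x$ by induction on $\lambda(x)$, so that all its monomials have the type of
$x$.

\emph{Step 1.} We find $\psi\in I$ of degree $\lambda(x)$ and of the type of $x$,
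with no constant term, whose linear term is $x$ plus generators of greater
weight.

For $x=b_1'$ take $\psi=b_2/2n$. Otherwise let $\sigma=0,1,2$ according as $x$
has letter $a,b,f$, and put $q=(\lambda(x)+\sigma)/2$. We choose $P\in\cP_q$ so
that the linear term of the relevant component of \eqref{E:res} has the required
form. For the letters $a$ and $b$ we also ask that $P^{(1)}$ vanish at $n-1$ and
at $-1$. It is enough to solve the following problems of Lemma \ref{L:hermite},
in which $k\ge2$.
\[
\begin{array}{c|c|c|c|l}
 \text{weight}&\text{letter}&\lambda(x)&\text{unknown}&(u,v)\\ \hline
 \text{(A)}&a&6k&P^{(1)}\in\cP_{3k-1}&(k,k)\\
 \text{(A)}&b&6k-3&P^{(1)}\in\cP_{3k-2}&(k,k)\\
 \text{(A)}&f&6k-6&P^{(2)}\in\cP_{3k-4}&(k-1,k-1)\\
 \text{(B)}&a&4k&P^{(1)}\in\cP_{2k-1}&(k-1,k)\\
 \text{(B)}&b&4k-1&P^{(1)}\in\cP_{2k-1}&(k-1,k)\ \text{ if }k\le m+1\\
 \text{(B)}&b&4k-1&P^{(1)}\in\cP_{2k-1}&(m,k+1)\ \text{ if }k\ge m+2\\
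 \text{(B)}&f&4k-4&P^{(2)}\in\cP_{2k-3}&(k-2,k-1)
\end{array}
\]
In each row $u+v$ is at most the index of $\cP$. When equality holds, we have
$u=v>0$ in (A), and $u<v\le u+3$ with $n\ge6$ in (B). So $(n-1)u\ne v$, and $P$
exists.

For the letters $b$ and $f$, take $\psi=\sum P_lt_{q-l}b_l$ or
$\psi=\sum P_lt_{q-l}f_l$. For the letter $a$, start with
\[
 \psi_0=\sum_{l\ge2}P_l\,t_{q-l}(a_l-\kappa_lt_l).
\]
Write $L$ for the linear term. Then $L(\psi_0)$ is the desired expression minus
$\sum P_l\kappa_lL(t_l)$. Expanding each $t_l$, this sum is
$\alpha L(t_2)+\beta L(t_3)$, where
\[
 2\alpha+3\beta=\sum lP_l\kappa_l
 =m(n-1)\bigl(P^{(1)}(n-1)-P^{(1)}(-1)\bigr)=0 .
\]
If $q=4$ then $P_3=0$, so $\alpha=\beta=0$ and we take $\psi=\psi_0$. Otherwise
$q\ge6$ and $q\ne7$, and we take
$\psi=\psi_0+\frac\beta2t_{q-6}(t_3^2-t_2^3)$.

\emph{Step 2.} Suppose $\psi$ contains a decomposable monomial of weight at most
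$\lambda(x)$, and let $y$ be one of least weight. Its factors have smaller weight
than $x$, so $\phi_y$ is already defined as a product, and all its monomials are
decomposable. Since $x$ and $y$ have the same type, $\lambda(x)-\lambda(y)$ is
divisible by $6$ in (A) and by $4$ in (B). Hence
$t_{(\lambda(x)-\lambda(y))/2}\,\phi_y$ is defined. Subtracting a multiple of it
removes $y$ and introduces only decomposable monomials of greater weight. After
finitely many such subtractions we reach $\phi_x$.
\end{proof}

\begin{lemma}\label{L:excess}
For weight (B), a monomial $x$ with nonzero image in $H^*(F)$ satisfies
\[
 \lambda(x)\le2\deg x+4h+2g(m+1)+4 .
\]
\end{lemma}

\begin{proof}
The primed generators have $\lambda\le4\deg$, and the primed part of $x$ has
degree at most $2\dim M_{m,e}=2h+2$. The doubly primed generators have
$\lambda\le2\deg$, except for the $2g(m+1)$ generators $b_k''$ with
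$2\le k\le m+2$. These have $\lambda=2\deg+1$, and each occurs at most once
because it is odd.
\end{proof}

\section{The Injectivity of the Gysin Map}

We continue to assume $n\ge3$, and we fix the determinant. Then $\sU$ is a
$\mu_r$-gerbe over a smooth, non-separated algebraic space
$U=N^s\sqcup Z_+\sqcup Z_-$. Here $Z_+$ consists of the nonsplit extensions with
subbundle $E'$, and $Z_-$ of those with subbundle $E''$. Each is a
$\PP^{c-1}$-bundle over $F$, and on the fibres $z$ is a nonzero multiple of the
hyperplane class. Put $N_\pm=N^s\cup Z_\pm$.

We regard $F$ as a subset of $N$. Sums of $l$ semistable bundles of ranks $n_im$
have codimension $2h\sum_{i<j}n_in_j-l+1$ in $N$. So the complement of the open
set $N^s\cup F$ has codimension at least $2c_2-2$.

\begin{lemma}\label{L:proper}
The maps $N_\pm\to N^s\cup F$ are proper.
\end{lemma}

\begin{proof}
The question is \'etale local near a point $E'\oplus E''$. By Luna's slice
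theorem (see \cite{La}), the map from the stack to $N$ is there, up to a finite
gerbe, the map $[V/\mathbb G_m]\to V/\!/\mathbb G_m$. Here
$V=V_0\oplus V_+\oplus V_-$ has weights $0,1,-1$, with
$V_+={\rm Ext}^1(E'',E')$ and $V_-={\rm Ext}^1(E',E'')$. In this model $N_+$ is
$\{v_+\ne0\}/\mathbb G_m$, which is closed in
$\PP(V_+)\times V/\!/\mathbb G_m$. The same applies to $N_-$.
\end{proof}

\begin{theorem}\label{T:three}
If $n\ge3$, then $H^i(N^s)$ is pure for $i<\tau_0$.
\end{theorem}

\begin{proof}
In these degrees $H^i(U)$ is the cohomology of the semistable stack, so it is
pure. By the Gysin sequence it suffices to show that
$H^{D-2c}(Z_+)\oplus H^{D-2c}(Z_-)\to H^D(U)$ is injective for $D\le\tau_0$.
Restricting to $N_+$ and $N_-$, it suffices to show that both maps
\[
 i_*:H^{D-2c}(Z_\pm)\to H^D(N_\pm)
\]
are injective. The argument is the same for the two signs, and we take $+$.

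Suppose that $i_*u=0$ with $u\ne0$. Write
\[
 u=u_0+u_1z+\dots+u_kz^k,\qquad u_l\in H^*(F),\quad u_k\ne0,\quad k\le c-1,
\]
and put $j=\deg u_k=D-2c-2k$. Embed $N$ in a projective space and take a general
linear section of dimension $j+2c-1$. This dimension is at most $2c_2-3$, so the
section lies in $N^s\cup F$. Let $N_0$, $Z_0$, $F_0$ be its preimages in $N_+$,
$Z_+$, $F$. By Bertini's theorem and Lemma \ref{L:proper} they are compact
complex manifolds, $N_0$ is transverse to $Z_+$, and $\dim F_0=j$. Put
\[
 \delta=2\dim Z_0-\deg u=j+2(c-1-k)=2j+4c-2-D .
\]
An element $\phi\in I$ of degree $\delta$ gives a class on $Z_+$ that extends to
a tautological class on $N_+$. Therefore
\begin{equation}\label{E:zero}
 \int_{Z_0}u\,\phi=\int_{N_0}(i_*u)\,\phi=0 .
\end{equation}

For a monomial $y\in\A$ with $\delta-\deg y$ even and nonnegative, put
\[
 \ell(y)=\int_{Z_0}u\,y\,z^{(\delta-\deg y)/2}.
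\]
If $\deg y>j$ then $\ell(y)=0$, because every $u_ly$ has degree greater than
$2j$. If $\deg y=j$, then $\ell(y)$ is a nonzero constant times
$\int_{F_0}u_ky$.

We claim that $\ell\ne0$. By the Lefschetz theorem for general linear sections of
smooth quasi-projective varieties \cite[II.1.2]{GM}, the map
$H^i(F)\to H^i(F_0)$ is bijective for $i<j$ and injective for $i=j$. Its image in
degree $j$ is thus a Hodge substructure containing the non-primitive part. By
hard Lefschetz and the Hodge--Riemann relations, the intersection form is
nondegenerate on this image. Since $j\le2c_2-2c-2\le2(n-2)h-2$, Lemma \ref{L:F}
shows that $H^j(F)$ is spanned by monomials. The claim follows.

Use weight (A) if $D\le3c-3$. Otherwise $n\ge6$ and $D\le4c-4h-2g(m+1)-10$, and
we use weight (B). Let $y$ be a monomial of greatest weight with $\ell(y)\ne0$.
Then $\deg y\le j$, and $y$ is nonzero on $F$. In case (A),
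\[
 \lambda(y)\le3j\le2j+D-2c\le\delta-4 .
\]
In case (B), Lemma \ref{L:excess} gives
\[
 \lambda(y)\le2j+4h+2g(m+1)+4\le\delta-4 .
\]
So $\phi=t_{(\delta-\lambda(y))/2}\,\phi_y$ is an element of $I$ of degree
$\delta$. It is $y$ plus monomials of greater weight, whence
$\int_{Z_0}u\phi=\ell(y)\ne0$. This contradicts \eqref{E:zero}.
\end{proof}

\section{Unitary Representations and the Case $n=2$}

Let $K$ be $U(r)$ or $SU(r)$, and let $G=SU(r)$ act by conjugation on
\[
 Y=\Bigl\{(A_1,B_1,\dots,A_g,B_g)\in K^{2g}:\
 \prod_iA_iB_iA_i^{-1}B_i^{-1}=\exp(2\pi\sqrt{-1}\,d/r)\Bigr\}.
\]
By \cite{NS}, the quotient $Y/G$ is $M$ or $N$ respectively, and the irreducible
points give the stable bundles. The space $Y$ carries an equivariant family of
semistable bundles, so tautological classes are defined in $H_G^*(Y)$. Let
$Y\red$ be the reducible locus. For $K=U(r)$ there is an exact sequence
\begin{equation}\label{E:pair}
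 H_G^i(Y)\to H_G^i(Y\red)\xrightarrow{\ \partial\ }H_c^{i+1}(M^s)\to
 H_G^{i+1}(Y),
\end{equation}
and for $K=SU(r)$ there is the same sequence with $N^s$.

Let $L=S(U(m)\times U(r-m))$ and $L_0=SU(m)\times SU(r-m)$. Let $Y_L\subset Y$ be
the block diagonal locus. If the connected centre of $L$ acts trivially on an
$L$-space $W$, then $H_L^*(W)=H_{L_0}^*(W)[z]$.

\begin{theorem}\label{T:two}
If $n=2$, then $H^i(N^s)$ is pure for $i\le4c-gm$.
\end{theorem}

\begin{proof}
Take $K=SU(r)$. Now $F$ is projective. Put $R=H^*(F)$, so that
$H_L^*(Y_L)=R[z]$. Let $\iota$ be the involution that exchanges the blocks; it
sends $z$ to $-z$. The map $G\times_{N_G(L)}Y_L\to Y\red$ is proper. Its fibre is
a point if the two summands are non-isomorphic, and $\mathbb{RP}^2$ otherwise.
Both are rationally acyclic, so $H_G^*(Y\red)=R[z]^\iota$. Let $I$ now denote the
image of $H_G^*(Y)$ in this ring. We will show that
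\begin{equation}\label{E:onto}
 I=R[z]^\iota\quad\text{in degrees }i\ge2\dim F+gm-3 .
\end{equation}

Grant this for the moment. By \eqref{E:pair}, $H_c^i(N^s)\to H_G^i(Y)$ is
injective for $i\ge2\dim N-4c+gm$. It factors through the morphism of mixed Hodge
structures from $H_c^i(N^s)$ to the cohomology of the semistable stack, which is
pure. So these groups $H^i_c(N^s)$ are pure, and Poincar\'e duality gives the
theorem.

Say that a homogeneous $x\in R$ has \emph{cost} $k$ if $I$ contains a homogeneous
element $xz^k+(\text{lower powers of }z)$. In that case $\iota x=(-1)^kx$. Costs
add under multiplication. Since $a_2=rz^2+a_2'+a_2''$, a class of cost $k$ also
has cost $k+2$.

Put $\zeta(T)=T^2-a_2/r\in I[T]$. Then
\[
 \zeta(\pm z+T)=\pm2zT+T^2-(a_2'+a_2'')/r .
\]
Apply \eqref{E:res} to the following polynomials $P\in I[T]$, and read off the
highest power of $z$.
\[
\begin{array}{l|l|c}
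 \text{polynomial}&\text{classes}&\text{cost}\\ \hline
 P^{(2)}=\zeta^{k-2}&f_k'+(-1)^kf_k''&k-2\\
 P^{(2)}=T\zeta^{k-2}&f_k'-(-1)^kf_k''&k-1\\
 P^{(1)}=\zeta^{k-1},\ P\text{ odd}&a_k'-(-1)^ka_k'',\quad b_k'-(-1)^kb_k''&k-1\\
 P=\zeta^k&a_k'+(-1)^ka_k'',\quad b_k'+(-1)^kb_k''&k
\end{array}
\]
The term $m(P(z)+P(-z))$ does not interfere: it is zero in the third row and free
of $z$ in the fourth. By Lemma \ref{L:F} the classes in the table generate $R$.
Each has cost at most half its degree, except the classes $b_k'+(-1)^kb_k''$,
which exceed this by $\frac12$. We call these \emph{exceptional}.

Let $\mathfrak a\subset R$ be the ideal generated by the non-exceptional classes
in the table. In $R/\mathfrak a$ all $a_k'$ and $f_k'$ vanish, and the $b_k'$
generate. The total Chern class $\exp\bigl(\sum_{k\ge1}(-1)^{k-1}p_k'/k\bigr)$
vanishes above degree $2m$. So in $(R/\mathfrak a)\otimes H^*(X)$ we have
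\[
 p_k'=0\quad(k>m),\qquad
 \sum_{k=1}^m\frac{p_k'\,p_{m+1-k}'}{k(m+1-k)}=0 .
\]
The second relation is a nondegenerate alternating form in the $2gm$ classes
$b_k'$ with $k\le m$. An exterior algebra on $2gm$ generators modulo such a form
vanishes above exterior degree $gm$. Thus every product of $gm+1$ exceptional
classes lies in $\mathfrak a$. By induction on the degree, $R$ is spanned by
monomials with at most $gm$ exceptional factors.

The class $\theta=f_2'+f_2''$ has cost $0$. It is a nonzero multiple of an ample
class, because $F\to N$ is finite and $f_2$ spans the second cohomology of the
semistable stack. By hard Lefschetz, $R$ is spanned by classes $y=\theta^lx$ with
$\deg y\le2\dim F-\deg x$, where $x$ is a monomial with at most $gm$ exceptional
factors. Such a class has a cost $\kappa$ with $2\kappa\le\deg x+gm$.

The ring $R[z]^\iota$ is spanned by the classes $yz^k$ with $k\equiv\kappa$
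modulo $2$. If $yz^k$ has degree at least $2\dim F+gm-3$, then
\[
 2k\ge\deg x+gm-3\ge2\kappa-3 .
\]
By parity $k\ge\kappa$, so $y$ has cost $k$. Induction on $k$ now gives
\eqref{E:onto}.
\end{proof}

\section{The Construction of an Impure Class}

In this section $n\ge2$ is arbitrary and $K=U(r)$. Then $Y_L=Y'\times Y''$ is the
product of the representation spaces of ranks $m$ and $r-m$.

\begin{lemma}\label{L:point}
In any rank and degree, $H_c^{2\dim M}(M^s)\to H_G^*(Y)$ is injective.
\end{lemma}

\begin{proof}
The source is $H^{2\dim M}(M)$, which is spanned by a power of an ample class.
Consider bundles with a line in the fibre at $o$ and a small generic parabolic
weight. Their moduli space is smooth, projective and fine \cite{MS}. It maps to
$\bun^{ss}$ and onto $M$, so our class is nonzero on $\bun^{ss}$. Finally
$H^*(\bun^{ss})=H_{U(r)}^*(Y)=H^*_G(Y)[\nu]$, since the Yang--Mills flow retracts
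the semistable locus onto the minima \cite{Da}.
\end{proof}

Let $\chi(A',A'')=\det(A')^{r-m}\det(A'')^{-m}$. Define
$\xi_i,\eta_i\in H_{L_0}^1(Y_L)$ by pulling back the generator of $H^1(U(1))$
along $\chi(A_i)$ and $\chi(B_i)$. Let
$F^\circ\subset M_{m,e}\times M^s_{r-m,d-e}$ be the open set of non-isomorphic
pairs. It has dimension $\dim M-2c+1$.

Choose a point of $F^\circ$ with $\chi(B_1)\ne1$, and replace each $(A_i',A_i'')$
by $(t_i^{r-m}A_i',t_i^{-m}A_i'')$. This defines a map $U(1)^g\to F^\circ$. Let
\[
 \omega\in H_c^{2\dim F^\circ-g}(F^\circ)
\]
be the Poincar\'e dual class. We use the same letter for its image in
$H_{L_0}^*(Y_L)$. On the torus the $\eta_i$ vanish and $\xi_1\cdots\xi_g$ has
nonzero integral. Applying Lemma \ref{L:point} to both blocks, we get
\begin{equation}\label{E:omega}
 \eta_i\,\omega=0\quad(1\le i\le g),\qquad
 \xi_1\cdots\xi_g\,\omega\ne0\qquad\text{in }H_{L_0}^*(Y_L).
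\end{equation}

\begin{proposition}\label{P:bend}
For $0\le k<g$, the class $\omega z^k$ is not in the image of
$H_G^*(Y)\to H_L^*(Y_L)$.
\end{proposition}

\begin{proof}
Put $\PP=\PP^{m-1}\times\PP^{r-m-1}$. Let
$\Sigma\subset U(m)\times U(r-m)\times\PP$ consist of the $(A,\ell',\ell'')$ such
that $A$ acts by a scalar on $\ell'\oplus\ell''$. It is a bundle over $\PP$ with
fibre $U(1)\times U(m-1)\times U(r-m-1)$, so it is a closed orientable manifold.
Put
\[
 W=\{((A_i,B_i)_i,(\ell_i',\ell_i'')_i)\in Y_L\times\PP^g:\
 (A_i,\ell_i',\ell_i'')\in\Sigma\text{ for all }i\}.
\]

We first show that $\omega$ is nonzero in $H_{L_0}^*(W)$. Integrating the dual
class of $\Sigma$ over $\PP$ gives a class
\[
 \sigma\in H_{L_0}^1(U(m)\times U(r-m))=H^1(U(m)\times U(r-m)).
\]
It vanishes on the loop $(tA',tA'')$, which misses the image of $\Sigma$ if $A'$
and $A''$ have no common eigenvalue. Its value on the loop $(tA',A'')$ is, up to
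sign, the degree of the map
\[
 U(1)\times\Sigma\to U(m)\times U(r-m),\qquad
 (t,A,\ell',\ell'')\mapsto(tA',A'').
\]
This is the product of the maps $\{(A,\ell):A\ell=\ell\}\to U(l)$ for $l=m$ and
$l=r-m$, which have degree $\pm l$. So $\sigma$ is a nonzero multiple of the
class of $\chi$. If $\omega$ vanished on $W$, it would vanish on a neighbourhood
of $W$. Its product with the $g$ pullbacks of the dual class of $\Sigma$ would
then be zero on $Y_L\times\PP^g$. Integrating over $\PP^g$ would give
$\xi_1\cdots\xi_g\omega=0$, contrary to \eqref{E:omega}.

Let $\widetilde W\to W$ be the bundle with fibre
$\prod_iSU(\ell_i'\oplus\ell_i'')$. Extend $C_i\in SU(\ell_i'\oplus\ell_i'')$ by
the identity on the orthogonal complement. It commutes with $A_i$, so replacing
$B_i$ by $B_iC_i$ leaves the $i$th commutator unchanged. This defines an
$L$-equivariant map $\beta:\widetilde W\to Y$.

The diagonal matrices form a subbundle $W\times U(1)^g$. In each fibre it is the
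transverse zero locus of the off-diagonal entries, which are sections of the line
bundles ${\rm Hom}(\ell_i'',\ell_i')$ pulled back from $W$. Hence, for
$\Phi\in H_G^*(Y)$, the fibre integrals satisfy
\[
 \int_{U(1)^g}\beta^*\Phi=
 \pm\prod_{i=1}^gc_1\bigl({\rm Hom}(\ell_i'',\ell_i')\bigr)
 \int_{SU(2)^g}\beta^*\Phi\qquad\text{in }H_{L_0}^*(W)[z].
\]
The product of Chern classes has degree $g$ in $z$, and its leading coefficient
is a nonzero constant. So the left side is zero or has degree at least $g$ in
$z$.

On $W\times U(1)^g$ the map $\beta$ is an action of $U(1)^g$ on $W$, commuting
with $L$, followed by the projection to $Y_L$. Let $\partial_i$ be the derivation
of degree $-1$ of $H_{L_0}^*(W)$ given by the $i$th circle. If $\Phi$ restricts
to $\omega z^k$, the left side above is
$\pm z^k\partial_g\cdots\partial_1\omega$. As $k<g$, this forces
$\partial_g\cdots\partial_1\omega=0$.

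On the other hand $\partial_i\eta_j=r\delta_{ij}$. Suppose $y\ne0$ is killed by
$\eta_i,\dots,\eta_g$. Applying $\partial_i$ to these relations shows that
$\eta_i\partial_iy=ry$, and that $\partial_iy$ is killed by
$\eta_{i+1},\dots,\eta_g$. In particular $\partial_iy\ne0$. Starting from
$y=\omega$ we find $\partial_g\cdots\partial_1\omega\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:impure}
The group $H^{\tau_1}(M^s)$ is not pure.
\end{theorem}

\begin{proof}
Let $O\subset Y\red$ be the open subset of sums of two non-isomorphic irreducible
representations of ranks $m$ and $r-m$. If $n\ge3$, then
\[
 H_G^*(Y\red,Y\red\setminus O)=H_c^*(F^\circ)[z].
\]
If $n=2$, the left side is the $\iota$-invariant part of the right side.

For $n\ge3$ put $k=g-1$, and let $x\in H_G^*(Y\red)$ be the image of
$\omega z^k$. For $n=2$ put $k=g-2$, and let $x$ be the image of
$\frac12(1+\iota)(\omega z^k)$. Up to homotopy in $M_{m,e}\times M_{m,e}$, the
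involution $\iota$ inverts the torus defining $\omega$, so
$\iota\omega=(-1)^g\omega$ on $Y_L$. Thus in both cases $x$ restricts to
$\omega z^k$ on $Y_L$.

By Proposition \ref{P:bend} and \eqref{E:pair}, the class
$\partial x\in H_c^*(M^s)$ is nonzero. Its degree is
\[
 2\dim F^\circ-g+2k+1=2\dim M-\tau_1 .
\]
Let $\Phi$ be a tautological class of degree $\tau_1$. Since $\partial x$ maps to
zero in $H_G^*(Y)$, so does $\Phi\,\partial x$. By Lemma \ref{L:point},
$\Phi\,\partial x=0$. Poincar\'e duality now shows that $H^{\tau_1}(M^s)$ is not
tautological, and Lemma \ref{L:pure} finishes the proof.
\end{proof}

\section{The Cohomology of the Moduli Space}

\begin{theorem}\label{T:main}
Let $g\ge2$ and $n=\gcd(r,d)\ge2$, and let $\tau_0,\tau_1$ be as in \S1.

\noindent
(i) For $i<\tau_0$ the groups $H^i(M^s)$ and $H^i(N^s)$ are pure and
tautological.

\noindent
(ii) For $p+q<\tau_0$, the Hodge number $h^{p,q}$ of $H^{p+q}(M^s)$ is the
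coefficient of $x^py^q$ in
\[
 (1-xy)\bigl(S_{r,d}-\varepsilon\,(xy)^c\,S_{m,e}\,S_{r-m,d-e}\bigr),
\]
where $\varepsilon=1$ if $n=2$ and $\varepsilon=2$ otherwise. Setting $x=y$ gives
the Betti numbers. For $N^s$, divide by $(1+x)^g(1+y)^g$.

\noindent
(iii) The group $H^{\tau_1}(M^s)$ is neither pure nor tautological. The same is
true of $H^i(N^s)$ for some $i\le\tau_1$.
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{T:three} and \ref{T:two} and Lemma
\ref{L:pure}. Proposition \ref{P:gysin} then gives (ii) for $M^s$. The Galois
group of $J\times N^s\to M^s$ fixes the tautological classes, so
$H^*(M^s)=H^*(J)\otimes H^*(N^s)$ in degrees less than $\tau_0$. This gives (ii)
for $N^s$. Part (iii) follows from Theorem \ref{T:impure} and Lemma \ref{L:pure}.
\end{proof}

\begin{corollary}
For all non-coprime $r$ and $d$,
\[
 4c-8m^2g-6\le\tau_0\le\tau\le4c-g+1 .
\]
In particular $\tau_0/\tau\to1$ as $n\to\infty$, uniformly in $m$ and $g$. If
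$n=2$, then
\[
 r^2(g-1)-\tfrac12rg+1\le\tau\le(r^2-1)(g-1),
\]
and so $\tau=3g-3$ in rank two.
\end{corollary}

\begin{proof}
We have $\tau_0\le\tau\le\tau_1$ by the theorem. For $n\ge6$, the first
inequality holds because $4h+2g(m+1)+10\le8m^2g+6$. For $3\le n\le5$ we have
$\tau_0\ge4c-4h-3$. For $n=2$ we have $\tau_0=4c-gm+1$ and $4c=r^2(g-1)$.
\end{proof}

\end{document}
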